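\documentclass[a4paper,11pt]{amsart}

\usepackage{mathpazo}
\usepackage{amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Set}{{\sf Set}}
\DeclareMathOperator{\Top}{{\sf Top}}
\DeclareMathOperator{\Group}{{\sf Group}}
\DeclareMathOperator{\Ab}{{\sf Ab}}
\def\args{\;\cdot\;}

\title{Weak flexibility and countable powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  By a theorem of L\"oh, an integral singular homology class is weakly
  flexible if and only if the integral $\ell^1$-semi-norms of its
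  multiples have a bounded subsequence. We give a short proof in which
  no model spaces are constructed: the witnesses are a countable power
  of the given space and its projections. The same proof works for
  group homology. We also shorten the proof of L\"oh's companion
  theorem on $\ell^1$-homology.
\end{abstract}

\maketitle

\section{Introduction}

Gromov's $\ell^1$-semi-norm measures a homology class by the size of
the cycles that represent it~\cite{vbc}. Continuous maps cannot
increase this size, and so semi-norms of this kind bound mapping
degrees~\cite{vbc,crowleyloeh}. L\"oh singled out the classes for which
the degrees are unbounded~\cite[Definition~3.1]{loeh}:

\begin{defi}[weakly flexible]
  Given a functor~$F \colon C \longrightarrow \Ab$ and
  classes $\alpha \in F(X)$ and $\beta \in F(Y)$, put
  \[ D(\beta,\alpha) := \bigl\{ d \in \Z \bigm|
     \text{$F(f)(\beta) = d \cdot \alpha$ for some morphism
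     $f \colon Y \longrightarrow X$} \bigr\}.
  \]
  One calls $\alpha$ \emph{weakly flexible} if this set is infinite for
  some choice of $Y$ and~$\beta$.
\end{defi}

Her characterisation in singular homology states that
$\alpha \in H_n(X;\Z)$ is weakly flexible exactly when
$(\|d \cdot \alpha\|_{1,\Z})_{d \in \N}$ has a bounded
subsequence~\cite[Theorem~5.1]{loeh}. The original proof assigns a
combinatorial type to each cycle, glues a model space with a model
chain for each type, and shows that the given cycle induces a map from
its model space to~$X$. The pigeon-hole principle then selects one
model. Later work on integral and secondary simplicial volume quotes
the result or its manifold
version~\cite[Section~3.3]{smallisv}\cite[Section~3.4]{fauserloeh}, and
we know of no other proof.

We prove this theorem, for all spaces and all degrees, without model
spaces (Section~\ref{subsecsing}). A sequence of singular simplices
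in~$X$ already \emph{is} a singular simplex in~$X^\N$. Thus a bounded
sequence of cycles, suitably thinned out, is a single cycle in a power
of~$X$, and the required maps are the projections. The quotient spaces,
their model chains and the descent of maps to the quotients all
disappear. Of the original argument for this implication, only the
pigeon-hole step remains. Since nothing is glued, the proof also applies
to the bar complex. This gives the version for groups, which L\"oh
derives by means of Gaifullin's aspherical URC
manifolds~\cite[Remark~5.6]{loeh}\cite{gaifullin}.

Two earlier arguments are close to ours. Beke lifts bounded families of
bar cycles with finite coefficients, coordinate by coordinate, to an
ultraproduct of groups, using \L o\'s's
theorem~\cite[Proposition~2.1, Corollary~2.4]{beke}. Lemma~\ref{lemlift}
is an elementary variant of this idea for the ordinary product, which has
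the projections that we need. Moreover, the use of~$X^\N$ is dual to
L\"oh's use of~$\coprod_\N X$ for countably additive contravariant
functors~\cite[Corollary~4.5]{loeh}.

For the characterisation in $\ell^1$-homology~\cite[Theorem~5.9]{loeh}
our gain is smaller: we keep L\"oh's witness, but verify it without her
family of fillings of controlled norm (Section~\ref{subsecl1}).

\section{The $\ell^1$-semi-norms}

We fix notation. The set~$\N$ contains~$0$, and $f_*$ denotes the map
induced by~$f$ on chains or on homology.

\begin{defi}[finite homogeneous functorial semi-norm]
  A \emph{finite functorial semi-norm} on a
  functor~$F \colon C \longrightarrow \Ab$ is a family of subadditive
  functions~$|\cdot| \colon F(X) \longrightarrow \R_{\geq 0}$, one for
  each object~$X$, such that $|0| = 0$, $|{-\alpha}| = |\alpha|$ and
  $|F(f)(\alpha)| \leq |\alpha|$ for all classes~$\alpha$ and
  morphisms~$f$. It is \emph{homogeneous} if also
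  $|d \cdot \alpha| = |d| \cdot |\alpha|$ for all~$d \in \Z$.
\end{defi}

\begin{exa}[integral homology]
  For an integral chain~$c$ of a simplicial set, let $|c|_1$ be the sum
  of the absolute values of its coefficients. For a homology
  class~$\alpha$, let $\|\alpha\|_{1,\Z}$ be the least value of~$|c|_1$
  on the cycles representing~$\alpha$. Simplicial maps send simplices to
  simplices, so this is a finite functorial semi-norm. The singular
  complex of a space and the nerve of a group give singular homology
  and group homology, respectively. We write $\partial_\ell \sigma$ for
  the $\ell$-th face of a simplex~$\sigma$, and
  $\partial = \sum_\ell (-1)^\ell \cdot \partial_\ell$ for the boundary
  operator.
\end{exa}

\begin{exa}[$\ell^1$-homology]\label{exal1}
  The real chains of a simplicial set with absolutely summable
  coefficients form a complex of Banach spaces with norm~$|\cdot|_1$.
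  Its homology is \emph{$\ell^1$-homology}. The infimum of~$|c|_1$ over
  representing cycles defines a finite functorial
  semi-norm~$\|\cdot\|_1$, which is homogeneous because cycles can be
  rescaled. Boundary operators and induced chain maps are bounded, and
  hence commute with absolutely convergent series.
\end{exa}

\section{Weak flexibility through powers and coproducts}

We treat singular homology by means of powers
(Section~\ref{subsecsing}) and $\ell^1$-homology by means of coproducts
(Section~\ref{subsecl1}). The two parts are independent of each other.

\subsection{Singular homology and powers}\label{subsecsing}

Our main goal is the following:

\begin{thm}[the singular case; {L\"oh~\cite[Theorem~5.1]{loeh}}]
  \label{thmsing}
  For every topological space~$X$, every~$n \in \N$ and
  every~$\alpha \in H_n(X;\Z)$, these conditions are equivalent:
  \begin{enumerate}
    \item For the functor~$H_n(\args;\Z) \colon \Top \longrightarrow \Ab$,
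      the class~$\alpha$ is weakly flexible.
    \item Some subsequence of~$(\|d \cdot \alpha\|_{1,\Z})_{d \in \N}$
      is bounded.
  \end{enumerate}
\end{thm}

For a set~$J$, we give $X^J$ the product topology and
write~$p_d \colon X^J \longrightarrow X$ for the projection onto the
factor~$d \in J$.

\begin{lem}[lifting cycles to a power]\label{lemlift}
  Let $(c_d)_{d \in I}$ be cycles in~$C_n(X;\Z)$, where $I$ is infinite
  and $\sup_{d \in I} |c_d|_1 < \infty$. Then there are an infinite
  set~$J \subset I$ and a cycle~$z \in C_n(X^J;\Z)$ with
  $p_{d*}(z) = c_d$ for all~$d \in J$.
\end{lem}

\begin{proof}
  The bound allows only finitely many lists of non-zero coefficients.
  So, for all $d$ in an infinite set~$J \subset I$, we can write
  $c_d = \sum_{j=1}^k a_j \cdot \sigma_{j,d}$ with $k$ and
  $a_1, \dots, a_k$ independent of~$d$. Each of the finitely many
  conditions
  \[ \partial_\ell \sigma_{j,d} = \partial_{\ell'} \sigma_{j',d}
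  \]
  on~$d$ holds infinitely often or fails infinitely often. Passing to an
  infinite subset of~$J$ once per condition, we arrange that each of
  them holds for all~$d \in J$ or for none. Now put
  \[ \sigma_j := (\sigma_{j,d})_{d \in J} \colon
     \Delta^n \longrightarrow X^J
     \qquad\text{and}\qquad
     z := \sum_{j=1}^k a_j \cdot \sigma_j.
  \]
  Then $p_{d*}(z) = c_d$ for all~$d \in J$. Fix one such~$d$. If two
  faces $\partial_\ell \sigma_j$ and~$\partial_{\ell'} \sigma_{j'}$
  agree in coordinate~$d$, then they agree in all coordinates and are
  equal. Hence $p_{d*}$ is injective on the span of these faces. This
  span contains~$\partial z$, and
  $p_{d*}(\partial z) = \partial c_d = 0$. Therefore $\partial z = 0$.
  (For~$n = 0$ there are no faces, and every chain is a cycle.)
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thmsing})]
  Every~$d \in D(\beta,\alpha)$ satisfies
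  $\|{\pm d} \cdot \alpha\|_{1,\Z} \leq \|\beta\|_{1,\Z}$ by
  functoriality. Thus (1) implies~(2).

  Given~(2), choose cycles~$c_d$ of uniformly bounded norm
  with~$[c_d] = d \cdot \alpha$ for infinitely many~$d \in \N$. With $J$
  and~$z$ from Lemma~\ref{lemlift}, we have
  $p_{d*}[z] = d \cdot \alpha$ for all~$d \in J$. So $D([z],\alpha)$
  contains the infinite set~$J$.
\end{proof}

\begin{rem}[size of the witness]
  L\"oh's model space is a finite complex, whereas $X^J$ is usually
  large. The theorem places no condition on this space. If a finite
  complex is wanted for another purpose, one can afterwards use the
  standard fact that every integral singular homology class, in
  particular~$[z]$, is the image of a class on a finite
  $\Delta$-complex~\cite[Section~2.1]{hatcher}. That fact is proved by
  gluing, but it plays no part in the proof above.
\end{rem}

\begin{cor}[the case of groups; {\cite[Remark~5.6]{loeh}}]
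  Let $G$ be a group and $n \in \N$. A class~$\alpha \in H_n(G;\Z)$ is
  weakly flexible for~$H_n(\args;\Z) \colon \Group \longrightarrow \Ab$
  if and only if $(\|d \cdot \alpha\|_{1,\Z})_{d \in \N}$ has a bounded
  subsequence.
\end{cor}

\begin{proof}
  The two proofs above use only one property of~$X^J$: its simplices
  are the $J$-indexed families of simplices of~$X$, with faces taken in
  each coordinate. The nerve of the group~$G^J$ has the same property,
  because $(G^J)^m = (G^m)^J$ for all~$m \in \N$ and multiplication
  in~$G^J$ is coordinatewise. So both proofs apply with $G$ in place
  of~$X$.
\end{proof}

\subsection{$\ell^1$-Homology and coproducts}\label{subsecl1}

We work in the generality of the original
statement~\cite[Setup~5.7, Definition~5.8]{loeh}.

\begin{setup}\label{setupl1}
  Fix $n \in \N_{>0}$ and a functor~$S$ from a category~$C$ to
  simplicial sets, and write $H_n^{\ell^1,S}(X)$ for the
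  $\ell^1$-homology of~$S(X)$ in degree~$n$. Let $\bullet$ be an object
  such that $S(\bullet)$ has exactly one simplex in each degree. Let $X$
  be an object for which the coproduct~$\coprod_\N X$ exists and for
  which there are morphisms
  $X \longrightarrow \bullet \longrightarrow X$.
\end{setup}

\begin{thm}[the $\ell^1$-case; {L\"oh~\cite[Theorem~5.9]{loeh}}]
  Under the hypotheses of Setup~\ref{setupl1}, these conditions
  on~$\alpha \in H_n^{\ell^1,S}(X)$ are equivalent:
  \begin{enumerate}
    \item For the functor~$H_n^{\ell^1,S}$, the class~$\alpha$ is weakly
      flexible.
    \item The equation $|\alpha| = 0$ holds for each finite homogeneous
      functorial semi-norm~$|\cdot|$ on~$H_n^{\ell^1,S}$.
    \item The $\ell^1$-semi-norm of~$\alpha$ vanishes.
  \end{enumerate}
\end{thm}

The original proof fills each of infinitely many error terms separately
and estimates the fillings in order to sum them. We sum the error terms
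first. The result is one cycle that factors through a point.

\begin{proof}
  The first two implications are as in~\cite{loeh}. We have
  $|d| \cdot |\alpha| \leq |\beta| < \infty$ for
  all~$d \in D(\beta,\alpha)$, so (1) implies~(2). By
  Example~\ref{exal1}, (2) implies~(3).

  Assume~(3), and let $e \colon X \longrightarrow X$ be a morphism that
  factors through~$\bullet$. The $\ell^1$-chain complex of~$S(\bullet)$
  is
  \[ \R \xleftarrow{\ 0\ } \R \xleftarrow{\ \id\ } \R
        \xleftarrow{\ 0\ } \R \xleftarrow{\ \id\ } \cdots,
  \]
  which is exact in positive degrees. Hence $e_*$ is zero
  on~$H_n^{\ell^1,S}(X)$.

  For~$d \in \N$ we have $\|d \cdot \alpha\|_1 = 0$, so we can
  represent~$d \cdot \alpha$ by a cycle~$c_d$ with~$|c_d|_1 \leq 2^{-d}$.
  If $i_d \colon X \longrightarrow \coprod_\N X$ are the structure
  morphisms, then $z := \sum_{d \in \N} i_{d*}(c_d)$ converges
  absolutely and is a cycle. Define
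  $r_d \colon \coprod_\N X \longrightarrow X$ to be $\id_X$ on
  summand~$d$ and $e$ on all other summands. Then
  \[ r_{d*}[z]
     = [c_d] + e_* \Bigl[ \sum_{m \neq d} c_m \Bigr]
     = d \cdot \alpha.
  \]
  Thus $\N \subset D([z],\alpha)$, which gives~(1).
\end{proof}

\noindent
{\small Statement and section numbers refer to the arXiv versions where
these are listed.}

\end{document}
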